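\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\lS}{\mathbb S}
\newcommand{\lZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
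\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\spl}{spl}

\title[Gabriel's theorem in abstract stable homotopy theories]{Gabriel's theorem and noncrossing partitions in abstract stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to thick closure, the representations of a Dynkin quiver of type $A$, $D$ or $E$ in an arbitrary rigid symmetric monoidal stable $\infty$-category. Every representation generates the same thick submodule as an explicit direct sum of root representations, whose coefficients are tensor products of entries of its coherent Auslander--Reiten quiver. It follows that thick submodules correspond to maps from the Balmer spectrum to the lattice of noncrossing partitions. This gives thick subcategory theorems for representations in finite spectra, in perfect complexes over arbitrary commutative rings, and in stable module categories.

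The proof uses no residue fields and no noetherian hypothesis, and it also applies to large categories. We classify the localizing submodules over every stratified category and the smashing submodules over every rigidly-compactly generated category. In particular, the telescope conjecture holds for representations of a Dynkin quiver exactly when it holds for the coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Gabriel's theorem \cite{Gab}, every finite dimensional representation of a Dynkin quiver $Q$ over a field is a direct sum of representations indexed by the positive roots. One also knows which representations can be built from which. Ingalls and Thomas \cite{IT}, combined with Br\"uning \cite{Bru}, identify the thick subcategories of the bounded derived category with the lattice $\NC(Q)$ of noncrossing partitions.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} proposed to study representations with values in an arbitrary stable homotopy theory. In type $A$ they showed that the functorial part of the classical theory survives. There are reflection, Coxeter and Serre functors, and every representation extends to a coherent diagram on the Auslander--Reiten quiver. This leaves open what becomes of Gabriel's theorem itself. Read literally, it fails. Representations of $A_1$ are just objects of the coefficient category, and representations of $A_2$ in the stable module category of a cyclic group of prime order $p\geq 7$ form a wild problem (see \cite{RS}). In stable homotopy theory one therefore classifies objects up to the thick subcategories which they generate, as in the theorems of Hopkins--Smith \cite{HS}, Neeman \cite{Nee}, Thomason \cite{Tho} and Benson--Carlson--Rickard \cite{BCR}. Our aim is to prove that in this sense Gabriel's theorem always holds.

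Let $\K$ be a symmetric monoidal stable $\infty$-category in which every object is dualizable. To each positive root $\beta$ there corresponds a representation $M_\beta$ of $Q$ in finite spectra. A representation $X\in\K^Q$ has a coherent Auslander--Reiten quiver, whose entries up to suspension are objects $X_\alpha\in\K$ indexed by the positive roots. Writing $\chi$ for the Euler form, we show that
\[
X\qquad\text{and}\qquad
\bigoplus_{\beta}\; M_\beta\otimes\bigotimes_{\chi(\alpha,\beta)\neq 0}X_\alpha
\]
generate the same thick $\K$-submodule of $\K^Q$ (Theorem~\ref{thm:gabriel}). Hence $Y$ can be built from $X$ if and only if each $Y_\alpha$ can be built from $X_\alpha$. The thick submodules of $\K^Q$ are then classified by the maps
\[
\Spc(\K)\longrightarrow\NC(Q)
\]
which satisfy the evident Thomason condition (Theorem~\ref{thm:thick}). For $Q=A_1$ this is Balmer's theorem \cite{Bal05}, and over a field it is the classification recalled above. For $p$-local finite spectra it says that thick subcategories of representations correspond to ascending chains of noncrossing partitions, with one term for each chromatic height.

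Dualizability is needed only to ensure that every submodule is radical, and we classify the radical submodules without it (Theorem~\ref{thm:radical}). This allows us to treat large categories as well. Over a stratified category, localizing submodules correspond to arbitrary maps from the stratifying set to $\NC(Q)$ (Theorem~\ref{thm:stratified}). Over any rigidly-compactly generated category, smashing submodules are classified in terms of smashing ideals (Theorem~\ref{thm:smashing}). Thus the telescope conjecture passes in both directions between the coefficients and the representations.

The closest earlier work is that of Antieau and Stevenson \cite{AS}. For a commutative noetherian ring $R$ they classify the localizing subcategories of $D(RQ)$ and the thick subcategories of its compact objects, and they prove the telescope conjecture. Their method is to pass to the residue fields of $R$ and apply Gabriel's theorem there; see \cite{BIKP} for a related fibrewise approach. To our knowledge, no such classification was available for finite spectra, for general commutative rings, or for stable module categories. Ideals for the pointwise tensor product of representations have also been studied \cite{LS,Aok}. That is a coarser problem, since over a field these ideals only record subsets of the vertices.

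A general monoidal stable category need not have residue fields over which representations split, so we use a different argument. For every vertex $v$ of the Auslander--Reiten quiver, the connecting map of the Auslander--Reiten triangle at $v$ factors through $X$ after it is tensored with $X_v$. A single tensor product of entries therefore makes many of these triangles split at once modulo $X$. The classical device of following a nonzero map backwards along irreducible maps (see \cite{ARS}) then shows that a root representation vanishes modulo $X$.

The paper is organized as follows. In \S\ref{sec:review} we collect the background. In \S\ref{sec:AR} we construct root representations and their Auslander--Reiten triangles over the sphere. The two halves of the abstract Gabriel theorem are proved in \S\S\ref{sec:building}--\ref{sec:gabriel}. We deduce the classification of thick submodules in \S\ref{sec:thick}, and that of localizing and smashing submodules in \S\ref{sec:big}. Finally, \S\ref{sec:epilogue} explains why the hypotheses cannot be dropped.

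\section{Review of ideals and noncrossing partitions}\label{sec:review}

In this section we fix terminology and state the known results which we use. We model stable homotopy theories by stable $\infty$-categories \cite{Lur}. Throughout, $Q$ is a quiver of type $A$, $D$ or $E$ with an arbitrary orientation. We regard $Q$ as a poset, with $i\leq j$ if there is a path from $i$ to $j$.

\subsection{Ideals and submodules}

By a \textbf{monoidal stable category} $\C$ we mean a stable $\infty$-category with a symmetric monoidal structure which is exact in each variable. It is \textbf{rigid} if every object is dualizable. It is \textbf{big} if it is presentable and the tensor product preserves colimits in each variable.

The category $\C$ acts pointwise on the category $\C^Q$ of representations. A \textbf{submodule} of $\C^Q$ is a thick subcategory closed under this action, and an \textbf{ideal} is a submodule of $\C$. We write $\langle X\rangle$ for the submodule generated by $X$, and $\cS\vee\cS'$ for the one generated by $\cS\cup\cS'$. For an ideal $\I$, the submodule $\I^Q$ consists of the representations with values in $\I$. If $\C$ is big, a submodule is \textbf{localizing} if it is closed under coproducts, and $\Loc(X)$ is the localizing submodule generated by $X$. If the unit $\one$ generates $\C$ as a thick subcategory, then every thick subcategory of $\C^Q$ is a submodule. The same holds with `localizing' in place of `thick'.

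An ideal $\I$ is \textbf{radical} if $t\otimes t\in\I$ implies $t\in\I$. For an essentially small monoidal stable category $\K$, let $\Spc(\K)$ be the set of prime ideals, and put $\supp(t)=\{\cP\mid t\notin\cP\}$. The unions of sets of this form are the \textbf{Thomason subsets}.

\begin{thm}[{\cite[Theorem~4.10]{Bal05}}]\label{thm:balmer}
The assignment $W\mapsto\{t\mid\supp(t)\subseteq W\}$ is an order isomorphism from the Thomason subsets of $\Spc(\K)$ to the radical ideals of $\K$.
\end{thm}

\subsection{Dynkin quivers over a field}

Let $\Phi^+$ be the set of positive roots, and let
\[
\chi(\alpha,\beta)=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j
\]
be the Euler form. Let $\lZ Q$ be the set of pairs $(i,n)$ with $i\in Q$ and $n\in\lZ$. For a field $k$ we write $D^b(kQ)$ for the bounded derived category of finite dimensional representations, $P_i^k$ for the indecomposable projectives, and $\tau$ for the desuspension of the derived Nakayama functor.

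\begin{thm}[\cite{Gab,BGP,Hap}]\label{thm:classical}
Let $k$ be a field.
\begin{enumerate}
\item For each $\beta\in\Phi^+$ there is a unique indecomposable representation $N_\beta$ with dimension vector $\beta$. It is exceptional, and the $\Sigma^jN_\beta$ are all the indecomposable objects of $D^b(kQ)$.
\item There is a bijection $\lZ Q\to\Phi^+\times\lZ$, $(i,n)\mapsto(\beta,j)$, independent of $k$, such that $\tau^{-n}P_i^k\cong\Sigma^jN_\beta$. Moreover, $j\to-\infty$ as $n\to-\infty$.
\end{enumerate}
\end{thm}

After applying a power of $\tau$, the complex $\mathbf R\mathrm{Hom}(N_\alpha,N_\beta)$ becomes the value of a shifted representation at a vertex. It is therefore concentrated in one degree, and it vanishes exactly when $\chi(\alpha,\beta)=0$. For $U\subseteq\Phi^+$ put
\begin{align*}
U^\perp&=\{\beta\in\Phi^+\mid\chi(\alpha,\beta)=0\text{ for all }\alpha\in U\},\\
{}^\perp U&=\{\alpha\in\Phi^+\mid\chi(\alpha,\beta)=0\text{ for all }\beta\in U\}.
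\end{align*}
Let $\overline U$ be the set of roots $\beta$ with $N_\beta\in\thick(N_\alpha\mid\alpha\in U)$. The next lemma is standard; compare \cite{Kra}.

\begin{lem}\label{lem:field}
Let $U\subseteq\Phi^+$.
\begin{enumerate}
\item We have $\overline U=({}^\perp U)^\perp={}^\perp(U^\perp)$. In particular, $\overline U$ is independent of $k$.
\item There are $\gamma_1,\dots,\gamma_r\in\overline U$ and $\gamma_{r+1},\dots,\gamma_s\in U^\perp$ such that $\chi(\gamma_a,\gamma_b)=0$ for $a<b$ and $\overline{\{\gamma_1,\dots,\gamma_s\}}=\Phi^+$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero thick subcategory contains some $N_\gamma$. Since $N_\gamma$ is exceptional, the subcategory is generated by $N_\gamma$ and by its intersection with the right orthogonal of $N_\gamma$. This intersection contains fewer roots. By induction, every thick subcategory is generated by an exceptional sequence and is hence admissible, which gives (i). For (ii), concatenate such sequences for $\thick(N_\alpha\mid\alpha\in U)$ and for its right orthogonal.
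\end{proof}

We define $\NC(Q)$ to be the set of all $\sigma\subseteq\Phi^+$ with $\overline\sigma=\sigma$, ordered by inclusion. It is the lattice of thick subcategories of $D^b(kQ)$. By \cite{IT,Bru} it is isomorphic to the lattice of \textbf{noncrossing partitions} of the Weyl group.

\section{Root representations and coherent Auslander--Reiten quivers}\label{sec:AR}

In this section we lift the indecomposable representations and their Auslander--Reiten triangles to the sphere spectrum $\lS$. In type $A$ such constructions are due to Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS}; for other quivers see \cite{GStree,San}. We include short proofs of what we need.

Let $\Sp^\omega$ be the category of finite spectra and put $\R=(\Sp^\omega)^Q$. For a stable $\infty$-category $\C$, objects $M\in\R$ and $x\in\C$ have a pointwise tensor product $M\otimes x\in\C^Q$. Let $P_i\in\R$ be constant with value $\lS$ on $\{j\geq i\}$ and zero elsewhere. Define $I_i$ in the same way using $\{j\leq i\}$. Then $P_i\otimes-$ and $I_i\otimes-$ are the left and right adjoints of evaluation at $i$.

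Every $X\in\C^Q$ lies in the stable subcategory generated by the $P_j\otimes X_i$, and also in the one generated by the $I_j\otimes X_i$. In particular $\R$ is generated by the $P_i$, so it is the free stable $\infty$-category on $Q\op$. Thus each $X\in\C^Q$ extends uniquely to an exact functor
\[
[-,X]\colon\R\op\to\C\qquad\text{with}\qquad[P_i,X]=X_i,
\]
and this identifies $\C^Q$ with the category of exact functors $\R\op\to\C$. For $X\in\R$ the object $[N,X]$ is the mapping spectrum. By uniqueness of extensions there are natural equivalences
\begin{equation}\label{eq:linear}
[N,M\otimes x]\simeq[N,M]\otimes x\qquad\text{and}\qquad[N,X\otimes t]\simeq[N,X]\otimes t,
\end{equation}
the second one when $\C$ is monoidal.

The \textbf{Nakayama functor} $\nu\colon\R\to\R$ is the exact extension of the functor $Q\op\to\R$, $i\mapsto I_i$. It is an equivalence. Indeed, $[P_j,P_i]$ and $[I_j,I_i]$ both vanish unless $i\leq j$, and in that case both are spheres generated by the canonical maps. So $\nu$ is fully faithful, and it is essentially surjective because the $I_i$ generate $\R$.

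We put $\tau=\Sigma^{-1}\nu$ and let it act on $\C^Q$ by $[N,\tau X]=[\tau^{-1}N,X]$. By \eqref{eq:linear} we have $\tau(M\otimes x)\simeq(\tau M)\otimes x$, naturally in $M$ and $x$. For $v=(i,n)\in\lZ Q$ we set
\[
M_v=\tau^{-n}P_i\qquad\text{and}\qquad X_v=[M_v,X]=(\tau^nX)_i .
\]
The $X_v$ are the entries of the \textbf{coherent Auslander--Reiten quiver} of $X$. Transporting the adjoints of evaluation along $\tau^{-n}$ gives adjunctions
\begin{equation}\label{eq:adjoints}
M_v\otimes-\;\;\dashv\;\;(-)_v\;\;\dashv\;\;\nu M_v\otimes-,
\end{equation}
in which the outer functors are fully faithful.

For $\beta\in\Phi^+$, let $v$ correspond to $(\beta,0)$ under the bijection of Theorem~\ref{thm:classical}. We call $M_\beta=M_v$ the \textbf{root representation} of $\beta$, and we write $X_\beta=[M_\beta,X]$.

\begin{prop}\label{prop:roots}
\begin{enumerate}
\item If $v\in\lZ Q$ corresponds to $(\beta,j)$, then $M_v\simeq\Sigma^jM_\beta$.
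\item The spectrum $[M_\alpha,M_\beta]$ is a direct sum of $|\chi(\alpha,\beta)|$ spheres.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the homology of a finite spectrum over every field is $m$-dimensional and concentrated in degree $j$. By the universal coefficient and Hurewicz theorems, this spectrum is $\Sigma^j\lS^{\oplus m}$. Note also that base change $k\otimes-\colon\R\to D^b(kQ)$ commutes with the Nakayama functors, since it does so on the diagram of the $P_i$.

For (i), let $v=(i,n)$ and $N=\tau^n\Sigma^jM_\beta$. Then $k\otimes N\cong P_i^k$ for every field $k$, so $N_i\simeq\lS$. The corresponding map $P_i\to N$ becomes a nonzero endomorphism of $P_i^k$, hence an isomorphism, over every field. Its cofiber therefore vanishes. Now apply $\tau^{-n}$.

For (ii), write $M_\alpha=\tau^{-n}P_i$, so that $[M_\alpha,M_\beta]=(\tau^nM_\beta)_i$. By Theorem~\ref{thm:classical}, its homology over $k$ is concentrated in one degree which does not depend on $k$. This homology is that of $\mathbf R\mathrm{Hom}(N_\alpha,N_\beta)$, so it has dimension $|\chi(\alpha,\beta)|$.
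\end{proof}

The \textbf{hammock} of $\beta$ is the set
\[
H(\beta)=\{\alpha\in\Phi^+\mid\chi(\alpha,\beta)\neq0\}.
\]
By \eqref{eq:linear} and Proposition~\ref{prop:roots}, the entry $(M_\beta\otimes x)_\alpha$ is a nonempty finite sum of suspensions of $x$ if $\alpha\in H(\beta)$, and it is zero otherwise. We use this freely.

Let $\delta_i\colon P_i\to I_i$ be the map which is the identity at $i$. For $v=(i,n)$ put $\delta_v=\tau^{-n}\delta_i\colon M_v\to\nu M_v$. The \textbf{predecessors} of $v$ are the pairs $(j,n)$ for arrows $i\to j$ and the pairs $(j,n-1)$ for arrows $j\to i$.

\begin{lem}\label{lem:mesh}
For every $v\in\lZ Q$ there is a cofiber sequence
\[
\bigoplus_uM_u\longrightarrow M_v\xrightarrow{\ \delta_v\ }\nu M_v
\]
in $\R$, where $u$ runs through the predecessors of $v$.
\end{lem}

\begin{proof}
We may assume that $v=(i,0)$. The fiber of $\delta_i$ vanishes at $i$, so it is the direct sum of its restrictions to the components of $Q\setminus\{i\}$. Since $Q$ is a tree, each component contains exactly one neighbour $j$ of $i$. If $i\to j$, then $I_i$ vanishes on this component and the restriction is $P_j$. If $j\to i$, then $P_i$ vanishes on it and the restriction is $\Sigma^{-1}I_j=\tau P_j$.
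\end{proof}

\section{Building root representations}\label{sec:building}

In this section $\C$ is an arbitrary monoidal stable category. We show that from any representation one can build root representations with explicit coefficients. This is the main step of the paper.

\begin{defn}
Let $X\in\C^Q$. Its \textbf{coefficient} at $\beta\in\Phi^+$ and its \textbf{split form} are
\[
c_\beta(X)=\bigotimes_{\alpha\in H(\beta)}X_\alpha\qquad\text{and}\qquad
\spl(X)=\bigoplus_{\beta\in\Phi^+}M_\beta\otimes c_\beta(X).
\]
\end{defn}

Over a field, the connecting map $M\to\nu M$ of an Auslander--Reiten triangle factors through every nonzero map out of $M$ \cite{Hap}. The following lemma is a version of this fact with coefficients.

\begin{lem}\label{lem:factor}
For $X\in\C^Q$ and $v\in\lZ Q$, the map $\delta_v\otimes X_v\colon M_v\otimes X_v\to\nu M_v\otimes X_v$ factors through $X$.
\end{lem}

\begin{proof}
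First let $v=(i,0)$. The counit and the unit give maps $P_i\otimes X_i\to X\to I_i\otimes X_i$ whose composite is the identity at $i$. A map out of $P_i\otimes X_i$ is determined by its component at $i$, so the composite is $\delta_i\otimes X_i$. For $v=(i,n)$, use this for $\tau^nX$ and then apply $\tau^{-n}$.
\end{proof}

\begin{thm}\label{thm:building}
For every $X\in\C^Q$ we have $\spl(X)\in\langle X\rangle$.
\end{thm}

\begin{proof}
Fix $\beta\in\Phi^+$. Consider the exact functor to the Verdier quotient
\[
F\colon\mathrm{Ho}(\R)\to\mathrm{Ho}(\C^Q)/\langle X\rangle,\qquad M\mapsto M\otimes c_\beta(X).
\]
We have to show that $F(M_\beta)=0$.

We first claim that $F(\delta_v)=0$ for every $v\in\lZ Q$ with $[M_v,M_\beta]\neq0$. By Proposition~\ref{prop:roots}, such an $M_v$ is a suspension of some $M_\alpha$ with $\alpha\in H(\beta)$. Hence $c_\beta(X)\simeq X_v\otimes t$ for some $t\in\C$. By Lemma~\ref{lem:factor}, the map $\delta_v\otimes c_\beta(X)$ factors through $X\otimes t\in\langle X\rangle$. This proves the claim.

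Suppose that $F(M_\beta)\neq0$. We construct vertices $v_l\in\lZ Q$ and maps $g_l\colon M_{v_l}\to M_\beta$ for $l\geq0$, such that $F(g_l)\neq0$ and $v_{l+1}$ is a predecessor of $v_l$. Let $g_0$ be the identity of $M_\beta$. Given $g_l$, we have $g_l\neq0$, so $F(\delta_{v_l})=0$ by the claim. By Lemma~\ref{lem:mesh}, the map
\[
\bigoplus_uF(M_u)\to F(M_{v_l})
\]
is a split epimorphism. Its composite with $F(g_l)$ is therefore nonzero on some summand $F(M_u)$. We take $v_{l+1}=u$ and let $g_{l+1}$ be the composite $M_u\to M_{v_l}\to M_\beta$.

The second coordinate of $v_l$ never increases, and it stays constant only while the first coordinate follows an oriented path in $Q$. So it tends to $-\infty$. By Theorem~\ref{thm:classical} and Proposition~\ref{prop:roots} we have $M_{v_l}\simeq\Sigma^{j_l}M_{\alpha_l}$ with $j_l\to-\infty$. Thus $g_l$ is a nonzero element of $\pi_{j_l}[M_{\alpha_l},M_\beta]$ for every $l$. This is impossible, since there are finitely many spectra $[M_\alpha,M_\beta]$ and each is bounded below.
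\end{proof}

\begin{eg}
A representation of $A_2$ is a map $f\colon x\to y$. Up to suspension its entries are $x$, $y$ and the cofiber $z$. The theorem says that the three maps
\[
x\otimes y\xrightarrow{\ \mathrm{id}\ }x\otimes y,\qquad 0\to y\otimes z,\qquad z\otimes x\to0
\]
lie in the submodule generated by $f$.
\end{eg}

As a first application, the closure operation on roots lifts to the sphere.

\begin{cor}\label{cor:closure}
Let $U\subseteq\Phi^+$ and $\beta\in\overline U$. Then $M_\beta\in\thick(M_\alpha\mid\alpha\in U)$. Consequently $X_\beta\in\thick(X_\alpha\mid\alpha\in U)$ for every $X\in\C^Q$.
\end{cor}

\begin{proof}
Let $N=\bigoplus_{\alpha\in U}M_\alpha\in\R$. Since $\beta\in({}^\perp U)^\perp$, no $\gamma\in H(\beta)$ lies in ${}^\perp U$. So each $N_\gamma$ with $\gamma\in H(\beta)$ has a sphere as a direct summand, and then so does $c_\beta(N)$. Theorem~\ref{thm:building} for finite spectra gives $M_\beta\in\langle N\rangle=\thick(N)$. For the second statement apply the exact functor $[-,X]$.
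\end{proof}

\section{An abstract Gabriel theorem}\label{sec:gabriel}

In this section we recover a representation from its split form. As before, $\C$ is a monoidal stable category. We begin with a decomposition along an exceptional sequence.

\begin{lem}\label{lem:two-step}
Let $X\in\C^Q$ and $U\subseteq\Phi^+$. Then $X$ lies in the thick subcategory generated by
\begin{enumerate}
\item the objects $M\otimes X_\alpha$ with $M\in\R$ and $\alpha\in U$, and
\item the objects $M_\beta\otimes t$ with $\beta\in U^\perp$ and $t\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_s$ as in Lemma~\ref{lem:field}. Put $X^0=X$ and use the counits of \eqref{eq:adjoints} to define cofiber sequences
\[
M_{\gamma_a}\otimes X^{a-1}_{\gamma_a}\to X^{a-1}\to X^a\qquad(1\leq a\leq s).
\]
Then $X^a_{\gamma_a}=0$. For $b<a$ we have $X^a_{\gamma_b}\simeq X^{a-1}_{\gamma_b}$, because $\chi(\gamma_b,\gamma_a)=0$. Hence $X^s_{\gamma_b}=0$ for all $b$, and Corollary~\ref{cor:closure} shows that $X^s=0$. So $X$ is an iterated extension of the objects $M_{\gamma_a}\otimes X^{a-1}_{\gamma_a}$.

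For $a>r$ these objects are of type (ii). By Corollary~\ref{cor:closure}, the entries $X_{\gamma_1},\dots,X_{\gamma_r}$ lie in $\thick(X_\alpha\mid\alpha\in U)$. By induction on $a$, so does $X^a_{\gamma_b}$ for all $a,b\leq r$. Thus the objects with $a\leq r$ are generated by those of type (i).
\end{proof}

For $Q=A_1$, supports can only distinguish radical ideals. The corresponding condition for submodules is the following.

\begin{defn}
A submodule $\cS\subseteq\C^Q$ is \textbf{reduced at} $t\in\C$ if
\[
Y\in\cS\vee\langle t\rangle^Q\quad\text{and}\quad Y\otimes t\in\cS\qquad\text{imply}\qquad Y\in\cS .
\]
It is \textbf{radical} if it is reduced at every object of $\C$.
\end{defn}

For ideals this agrees with the usual notion. One implication follows by taking $Y=t$. For the other, note that $\{s\mid Y\otimes s\in\cS\}$ is an ideal containing $\cS$ and $t$, so it contains $Y$.

\begin{thm}\label{thm:recover}
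Let $X\in\C^Q$, and let $\cS$ be a submodule which is reduced at $\bigoplus_{\alpha\in U}X_\alpha$ for every $U\subseteq\Phi^+$. If $\spl(X)\in\cS$, then $X\in\cS$.
\end{thm}

\begin{proof}
For $U\subseteq\Phi^+$ put
\[
t_U=\bigotimes_{\alpha\notin U}X_\alpha\qquad\text{and}\qquad z_U=\bigoplus_{\alpha\in U}X_\alpha.
\]
We show by induction on the size of $U$ that $X\otimes t_U\in\cS$. The case $U=\Phi^+$ is the theorem.

If $\beta\in U^\perp$, then $H(\beta)$ is disjoint from $U$. So $c_\beta(X)$ is a tensor factor of $t_U$, and $M_\beta\otimes t_U\in\cS$. Tensoring the conclusion of Lemma~\ref{lem:two-step} with $t_U$, we obtain
\[
X\otimes t_U\in\cS\vee\langle z_U\rangle^Q.
\]
On the other hand,
\[
X\otimes t_U\otimes z_U\simeq\bigoplus_{\alpha\in U}X\otimes t_{U\setminus\{\alpha\}}
\]
lies in $\cS$ by induction; for $U=\emptyset$ it is zero. Since $\cS$ is reduced at $z_U$, we conclude that $X\otimes t_U\in\cS$.
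\end{proof}

The hypothesis is automatic for dualizable objects, by a standard nilpotence argument (compare \cite[\S2]{Bal10}).

\begin{lem}\label{lem:dualizable}
Every submodule of $\C^Q$ is reduced at every dualizable object.
\end{lem}

\begin{proof}
Let $t$ be dualizable and let $\xi\colon w\to\one$ be the fiber of the coevaluation $\one\to t\otimes t^\vee$. Then $t\otimes\xi=0$. We work in the Verdier quotient by a submodule $\cS$, on which $\mathrm{Ho}(\C)$ acts.

The objects $Y$ with $Y\otimes\xi^{\otimes n}=0$ for some $n$ form a thick subcategory. Indeed, if $\xi^{\otimes a}$ and $\xi^{\otimes b}$ vanish on the outer terms of a triangle, then $\xi^{\otimes(a+b)}$ vanishes on the middle term. This subcategory contains all objects $P_i\otimes t\otimes t'$, and hence the image of $\cS\vee\langle t\rangle^Q$.

If $Y\otimes t\in\cS$, then every $Y\otimes\xi^{\otimes n}$ is invertible in the quotient. So if also $Y\in\cS\vee\langle t\rangle^Q$, some map to $Y$ is both zero and invertible there. This means that $Y\in\cS$.
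\end{proof}

\begin{thm}\label{thm:gabriel}
Let $\K$ be a rigid monoidal stable category and let $X,Y\in\K^Q$.
\begin{enumerate}
\item We have $\langle X\rangle=\langle\spl(X)\rangle$.
\item We have $Y\in\langle X\rangle$ if and only if $Y_\alpha\in\langle X_\alpha\rangle$ for every $\alpha\in\Phi^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (i) combines Theorems~\ref{thm:building} and~\ref{thm:recover} with Lemma~\ref{lem:dualizable}. The condition in (ii) is necessary by \eqref{eq:linear}. If it holds, then $c_\beta(Y)\in\langle c_\beta(X)\rangle$ for all $\beta$. Hence $\spl(Y)\in\langle\spl(X)\rangle$, and (i) gives $Y\in\langle X\rangle$.
\end{proof}

\section{Thick subcategory theorems}\label{sec:thick}

In this section we classify the radical submodules, first in terms of ideals and then in terms of the Balmer spectrum.

\subsection{Noncrossing families of ideals}

\begin{defn}
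A family $(\J_\beta)_{\beta\in\Phi^+}$ of ideals of $\C$ is \textbf{noncrossing} if
\[
\bigcap_{\alpha\in U}\J_\alpha\subseteq\J_\beta\qquad\text{for all }U\subseteq\Phi^+\text{ and }\beta\in\overline U .
\]
\end{defn}

By Corollary~\ref{cor:closure}, every submodule $\cS$ yields a noncrossing family
\[
\J_\beta(\cS)=\{t\in\C\mid M_\beta\otimes t\in\cS\}.
\]

\begin{lem}\label{lem:products}
Let $(\J_\gamma)$ be a noncrossing family and let $\beta\in\Phi^+$. For each $\alpha\in H(\beta)$ choose a root $\gamma_\alpha$ with $\chi(\alpha,\gamma_\alpha)\neq0$ and an object $t_\alpha\in\J_{\gamma_\alpha}$. Then $\bigotimes_{\alpha\in H(\beta)}t_\alpha\in\J_\beta$.
\end{lem}

\begin{proof}
Let $U$ be the set of the $\gamma_\alpha$. Then ${}^\perp U$ is disjoint from $H(\beta)$, so $\beta\in({}^\perp U)^\perp=\overline U$. The product lies in $\J_\gamma$ for every $\gamma\in U$, and hence in $\J_\beta$.
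\end{proof}

\begin{thm}\label{thm:radical}
Let $\C$ be a monoidal stable category. The assignment $\cS\mapsto(\J_\beta(\cS))$ is an order isomorphism from the radical submodules of $\C^Q$ to the noncrossing families of radical ideals of $\C$. Its inverse is
\[
(\J_\beta)\mapsto\{X\in\C^Q\mid c_\beta(X)\in\J_\beta\text{ for all }\beta\in\Phi^+\}.
\]
If $\C$ is big, then $\cS$ is localizing if and only if all $\J_\beta(\cS)$ are.
\end{thm}

\begin{proof}
Let $\cS$ be radical. Applying reducedness at $t$ to $Y=M_\beta\otimes t$ shows that $\J_\beta(\cS)$ is a radical ideal. It is localizing if $\cS$ is. By Theorems~\ref{thm:building} and~\ref{thm:recover}, we have $X\in\cS$ if and only if $c_\beta(X)\in\J_\beta(\cS)$ for all $\beta$. So the displayed formula recovers $\cS$, and it remains to prove surjectivity.

Let $(\J_\beta)$ be a noncrossing family of radical ideals. Let $\I_\alpha$ be the smallest radical ideal containing all $\J_\gamma$ with $\chi(\alpha,\gamma)\neq0$. If the $\J_\beta$ are localizing, take instead the smallest radical localizing ideal containing them. Put
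\[
\cS=\{X\mid X_\alpha\in\I_\alpha\text{ for all }\alpha\in\Phi^+\}.
\]
This is a submodule, and it is localizing in the second case. It is radical, because the defining implication can be checked on entries and the $\I_\alpha$ are radical. Moreover,
\[
\J_\beta(\cS)=\bigcap_{\alpha\in H(\beta)}\I_\alpha\supseteq\J_\beta .
\]

For the reverse inclusion, observe that for every $s\in\C$ the ideal $\{t\mid s\otimes t\in\J_\beta\}$ is radical, and that it is localizing if $\J_\beta$ is. We start from Lemma~\ref{lem:products} and apply this observation to one tensor factor at a time. This shows that $\bigotimes_{\alpha\in H(\beta)}t_\alpha\in\J_\beta$ for arbitrary $t_\alpha\in\I_\alpha$. So every $t\in\J_\beta(\cS)$ has a tensor power in $\J_\beta$, and therefore $t\in\J_\beta$.
\end{proof}

\subsection{Maps from the Balmer spectrum}

Let $\K$ be an essentially small monoidal stable category. The \textbf{noncrossing support} of $X\in\K^Q$ is the map
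\[
\sigma_X\colon\Spc(\K)\to\NC(Q),\qquad\sigma_X(\cP)=\{\alpha\mid X_\alpha\in\cP\}^\perp .
\]
We call $\sigma\colon\Spc(\K)\to\NC(Q)$ a \textbf{Thomason map} if $\{\cP\mid\beta\in\sigma(\cP)\}$ is a Thomason subset for every $\beta\in\Phi^+$.

\begin{thm}\label{thm:thick}
Let $\K$ be an essentially small monoidal stable category. The assignment
\[
\sigma\mapsto\{X\in\K^Q\mid\sigma_X(\cP)\subseteq\sigma(\cP)\text{ for all }\cP\in\Spc(\K)\}
\]
is an order isomorphism from the Thomason maps $\Spc(\K)\to\NC(Q)$ to the radical submodules of $\K^Q$. If $\K$ is rigid, then every submodule is radical.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:balmer}, a family of radical ideals $\J_\beta$ is the same as a family of Thomason subsets $W_\beta$. It is noncrossing if and only if the set $\sigma(\cP)=\{\beta\mid\cP\in W_\beta\}$ belongs to $\NC(Q)$ for each $\cP$. So noncrossing families of radical ideals correspond to Thomason maps.

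Since $\cP$ is prime, we have $c_\beta(X)\notin\cP$ if and only if $X_\alpha\notin\cP$ for all $\alpha\in H(\beta)$. This says that $\beta\in\sigma_X(\cP)$. Hence $c_\beta(X)\in\J_\beta$ for all $\beta$ if and only if $\sigma_X(\cP)\subseteq\sigma(\cP)$ for all $\cP$. Now apply Theorem~\ref{thm:radical} and Lemma~\ref{lem:dualizable}.
\end{proof}

\begin{egs}
\begin{enumerate}
\item Let $\K$ be the category of $p$-local finite spectra. By \cite{HS} and \cite[\S9]{Bal10}, its primes are the kernels $\cP_n$ of the Morava $K$-theories $K(n)$ for $0\leq n\leq\infty$. The nonempty Thomason subsets are the sets $\{\cP_n\mid n\geq m\}$ with $m<\infty$. Hence the thick subcategories of $\K^Q$ correspond to the chains $\sigma_0\subseteq\sigma_1\subseteq\cdots$ in $\NC(Q)$. Such a chain gives the subcategory
\[
\{X\mid K(n)_*(X_\alpha)=0\text{ for all }0\leq n<\infty\text{ and }\alpha\in{}^\perp\sigma_n\}.
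\]
Here we use that $\{\alpha\mid X_\alpha\in\cP\}={}^\perp\sigma_X(\cP)$, by Corollary~\ref{cor:closure} and Lemma~\ref{lem:field}.

\item The thick subcategories of compact $E(n)$-local spectra form a chain with $n+2$ elements \cite{HSt}. So thick subcategories of representations correspond to chains $\sigma_0\subseteq\dots\subseteq\sigma_n$. Their number is the Fuss--Catalan number $\prod_i\frac{(n+1)h+d_i}{d_i}$, where $h$ is the Coxeter number and the $d_i$ are the degrees of the Weyl group \cite{Arm}.

\item Let $R$ be any commutative ring. By \cite{Tho}, the thick subcategories of perfect complexes over $RQ$ correspond to the Thomason maps $\mathrm{Spec}(R)\to\NC(Q)$. The same statement holds for submodules over any quasi-compact and quasi-separated scheme.

\item Let $G$ be a finite $p$-group and let $k$ be a field of characteristic $p$. By \cite{BCR}, the thick subcategories of $\mathrm{stmod}(kG)^Q$ correspond to the maps $\mathrm{Proj}\,H^*(G,k)\to\NC(Q)$ which increase under specialization. For the cyclic group of order $p$ and $Q=A_2$ there are exactly five, even when the classification of objects is wild.
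\end{enumerate}
\end{egs}

\section{Localizing submodules and the telescope conjecture}\label{sec:big}

In this section $\T$ is a big monoidal stable category. Its objects need not be dualizable, and we verify reducedness by other means.

\subsection{Stratified categories}

We say that $\T$ is \textbf{stratified} by a set $\Pi$ if there are nonzero objects $g_p$ for $p\in\Pi$ such that
\begin{enumerate}
\item $g_p\otimes g_q=0$ for $p\neq q$,
\item $\one\in\Loc(g_p\mid p\in\Pi)$, and
\item each $\Loc(g_p)$ is minimal among the nonzero localizing ideals.
\end{enumerate}
This covers the derived category of a commutative noetherian ring \cite{Nee}, the stable module category of a finite group \cite{BIK}, $E(n)$-local spectra \cite{HSt}, and all categories which are stratified in the sense of \cite{BHS}.

\begin{thm}\label{thm:stratified}
Let $\T$ be stratified by $\Pi$. The assignment
\[
\sigma\mapsto\Loc\big(M_\beta\otimes g_p\mid p\in\Pi,\ \beta\in\sigma(p)\big)
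\]
is an order isomorphism from the set of all maps $\Pi\to\NC(Q)$ to the localizing submodules of $\T^Q$.
\end{thm}

\begin{proof}
By (iii), for $t\in\T$ and $p\in\Pi$ we have either $t\otimes g_p=0$ or $g_p\in\Loc(t)$. Together with (ii) this gives $\Loc(t)=\Loc(g_p\mid t\otimes g_p\neq0)$. Using (i), we see that $\I\mapsto\{p\mid g_p\in\I\}$ is an order isomorphism from the localizing ideals to the subsets of $\Pi$.

Next we show that every localizing submodule $\cS$ is radical. Suppose that $Y\in\cS\vee\langle t\rangle^Q$ and $Y\otimes t\in\cS$. If $t\otimes g_p=0$, the first condition gives $Y\otimes g_p\in\cS$. Otherwise $g_p\in\Loc(t)$, and the second condition gives $Y\otimes g_p\in\cS$. By (ii) we get $Y\in\cS$. The case $Q=A_1$ shows that every localizing ideal is radical.

By Theorem~\ref{thm:radical}, localizing submodules thus correspond to noncrossing families of localizing ideals. As in the proof of Theorem~\ref{thm:thick}, these correspond to maps $\sigma\colon\Pi\to\NC(Q)$, with $\sigma(p)=\{\beta\mid g_p\in\J_\beta\}$. Since the correspondence is an order isomorphism, the submodule associated with $\sigma$ is the smallest localizing one which contains $M_\beta\otimes g_p$ for all $\beta\in\sigma(p)$.
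\end{proof}

For the derived category of a noetherian ring this recovers the classification of Antieau and Stevenson \cite{AS}.

\subsection{Smashing submodules}

We now drop the stratification hypothesis and assume that $\T$ is \textbf{rigidly-compactly generated}. This means that it is compactly generated and that its compact and dualizable objects coincide. A representation is then compact if and only if its values are.

A localizing submodule is \textbf{smashing} if it is generated by a set of objects and its right orthogonal is closed under coproducts. The \textbf{telescope conjecture} for $\T^Q$ asserts that every smashing submodule is generated by compact objects. For $Q=A_1$ it is the usual telescope conjecture for $\T$.

We use the following facts from \cite{BF}. For a smashing ideal $\I$ there is a cofiber sequence $e\to\one\to f$ with
\[
\I=\Loc(e)=\{t\mid t\otimes f=0\}.
\]
If $\Loc(s)$ and $\Loc(t)$ are smashing ideals, then so are $\Loc(s\oplus t)$ and $\Loc(s)\cap\Loc(t)$, and the latter equals $\Loc(s\otimes t)$. Smashing ideals need not be radical, so the next result is not a special case of Theorem~\ref{thm:radical}.

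\begin{thm}\label{thm:smashing}
Let $\T$ be rigidly-compactly generated. The assignment $\cS\mapsto(\J_\beta(\cS))$ is an order isomorphism from the smashing submodules of $\T^Q$ to the noncrossing families of smashing ideals of $\T$. Its inverse is
\[
(\J_\beta)\mapsto\Loc\big(M_\beta\otimes t\mid\beta\in\Phi^+,\ t\in\J_\beta\big).
\]
\end{thm}

\begin{proof}
Let $\cS=\Loc(X)$ be smashing. By \eqref{eq:adjoints}, an object $t$ is right orthogonal to $\Loc(X_\alpha)$ if and only if $\nu M_\alpha\otimes t$ is right orthogonal to $\cS$. This condition is preserved by coproducts, so each $\Loc(X_\alpha)$ is a smashing ideal. Theorem~\ref{thm:building} and an inspection of entries give
\[
\Loc(c_\beta(X))\subseteq\J_\beta(\cS)\subseteq\bigcap_{\alpha\in H(\beta)}\Loc(X_\alpha).
\]
The outer terms agree and are smashing. Hence $\J_\beta(\cS)=\Loc(c_\beta(X))$ is smashing.

To see that the formula recovers $\cS$, we must show that $X$ lies in $\cS'=\Loc(\spl(X))$. Let $U\subseteq\Phi^+$ and $z=\bigoplus_{\alpha\in U}X_\alpha$. Then $\Loc(z)$ is smashing, with cofiber sequence $e\to\one\to f$, say. If $Y\in\cS'\vee\langle z\rangle^Q$, then $Y\otimes f\in\cS'$. If $Y\otimes z\in\cS'$, then $Y\otimes e\in\cS'$. So $\cS'$ is reduced at $z$, and Theorem~\ref{thm:recover} gives $X\in\cS'$.

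Conversely, let $(\J_\beta)$ be a noncrossing family of smashing ideals. Write $\J_\beta=\Loc(e_\beta)$ and put $X=\bigoplus_\beta M_\beta\otimes e_\beta$. The right orthogonal of $\Loc(X)$ consists of those $Y$ for which each $Y_\beta$ is right orthogonal to $\J_\beta$. So $\Loc(X)$ is smashing, and by the first paragraph
\[
\J_\beta\subseteq\J_\beta(\Loc(X))=\Loc(c_\beta(X)).
\]
Each entry $X_\alpha$ is a finite sum of suspensions of objects $e_\gamma$ with $\chi(\alpha,\gamma)\neq0$. Expanding the tensor product and applying Lemma~\ref{lem:products} gives $c_\beta(X)\in\J_\beta$. Hence the inclusion is an equality.
\end{proof}

\begin{cor}\label{cor:telescope}
Let $\T$ be rigidly-compactly generated. The telescope conjecture holds for $\T^Q$ if and only if it holds for $\T$.
\end{cor}

\begin{proof}
If each $\J_\beta(\cS)$ is generated by compact objects, then so is $\cS$, by Theorem~\ref{thm:smashing}. Conversely, let $\I$ be a smashing ideal. The constant family $\J_\beta=\I$ corresponds to $\I^Q$. If $\I^Q$ is generated by compact representations, then their values are compact and generate $\I$.
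\end{proof}

\section{Epilogue: The role of the hypotheses}\label{sec:epilogue}

Reflection functors and Serre functors exist in every stable homotopy theory, and for more general shapes than Dynkin quivers. Our theorems ask for more. We close with three examples which show that this is necessary.

\begin{enumerate}
\item \emph{The quiver must be Dynkin.} A connected acyclic quiver which is not Dynkin has infinitely many exceptional representations over a field, and these generate distinct thick subcategories. So finitely many entries cannot tell the thick subcategories apart. For the Kronecker quiver even all the $X_v$ together do not suffice: they are nonzero for every simple regular representation, although different ones generate different thick subcategories.

\item \emph{The coefficients must be monoidal.} Let $Q=(1\leftarrow2\to3)$ and $\C=D^b(kQ)$. The poset $Q\times Q$ contains the four subspace quiver as a full subposet, so $\C^Q$ has infinitely many thick subcategories generated by single objects. Since $\C$ has only fourteen thick subcategories, $\thick(X)$ is not determined by the subcategories $\thick(X_\alpha)$.

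\item \emph{Without rigidity one must restrict to radical submodules.} Give the category $\C$ from (ii) the zero tensor product and adjoin a unit over $k$. The resulting monoidal stable category has finitely many ideals, but every thick subcategory of $\C^Q$ is a submodule of its category of representations.
\end{enumerate}

The last phenomenon is also the reason why we do not classify all localizing subcategories of $\Sp^Q$, since there are nonzero spectra with trivial smash square. Theorems~\ref{thm:radical} and~\ref{thm:smashing} reduce the radical and the smashing ones to the case of spectra. We do not know whether the remaining ones are determined by their entries.

\begin{thebibliography}{BIKP24}

\bibitem[Aok23]{Aok} K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}, Math. Z. \textbf{303} (2023).

\bibitem[Arm09]{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009).

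\bibitem[ARS95]{ARS} M.~Auslander, I.~Reiten, and S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[AS16]{AS} B.~Antieau and G.~Stevenson, \emph{Derived categories of representations of small categories over commutative noetherian rings}, Pacific J. Math. \textbf{283} (2016), 21--42.

\bibitem[Bal05]{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bal10]{Bal10} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[BCR97]{BCR} D.~Benson, J.~Carlson, and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997), 59--80.

\bibitem[BF11]{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011), 1161--1185.

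\bibitem[BGP73]{BGP} I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), 17--32.

\bibitem[BHS23]{BHS} T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023), 829--915.

\bibitem[BIK11]{BIK} D.~Benson, S.~Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. \textbf{174} (2011), 1643--1684.

\bibitem[BIKP24]{BIKP} D.~Benson, S.~Iyengar, H.~Krause, and J.~Pevtsova, \emph{Fibrewise stratification of group representations}, Ann. Represent. Theory \textbf{1} (2024).

\bibitem[Br\"u07]{Bru} K.~Br\"uning, \emph{Thick subcategories of the derived category of a hereditary algebra}, Homology Homotopy Appl. \textbf{9} (2007), 165--176.

\bibitem[Gab72]{Gab} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

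\bibitem[G\v{S}16a]{GS} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Abstract representation theory of Dynkin quivers of type $A$}, Adv. Math. \textbf{293} (2016), 856--941.

\bibitem[G\v{S}16b]{GStree} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory for trees via stable homotopy theory}, J. Pure Appl. Algebra \textbf{220} (2016), 2324--2363.

\bibitem[Hap87]{Hap} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.

\bibitem[HS98]{HS} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[HSt99]{HSt} M.~Hovey and N.~Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999).

\bibitem[IT09]{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

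\bibitem[Kra12]{Kra} H.~Krause, \emph{Report on locally finite triangulated categories}, J. K-Theory \textbf{9} (2012), 421--458.

\bibitem[LS13]{LS} Y.-H. Liu and S.~Sierra, \emph{Recovering quivers from derived quiver representations}, Comm. Algebra \textbf{41} (2013), 3013--3031.

\bibitem[Lur17]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nee92]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[RS08]{RS} C.~M. Ringel and M.~Schmidmeier, \emph{Invariant subspaces of nilpotent linear operators I}, J. Reine Angew. Math. \textbf{614} (2008), 1--52.

\bibitem[S\'an25]{San} \'A.~S\'anchez, \emph{Abstract representation theory via coherent Auslander--Reiten diagrams}, preprint, 2025.

\bibitem[Tho97]{Tho} R.~Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

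\end{document}
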